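\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\JJ}{\mathcal J}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diag}{diag}

\title{A proof by hand of the classification of signed graphs\\ with spectral radius at most $\sqrt{2+\sqrt5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Dong, Hou and Li classified the connected signed graphs with spectral radius at most $\sqrt{2+\sqrt5}$, using computer searches and symbolic computation. We give a self-contained proof that needs no search and no earlier classification. It describes a graph through the Schur complement of one cycle or one block. All its numerical steps can be checked on a pocket calculator. The proof also shows that the list in the arXiv version of their paper needs some corrections.
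\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Hoffman \cite{H72} found the limit points of spectral radii of graphs up to $\lambda^*=\sqrt{2+\sqrt5}$. The \emph{Hoffman program} asks for the connected graphs whose spectral radius is at most a given limit point. Smith \cite{S70} answered this for the bound $2$. Cvetkovi\'c, Doob and Gutman \cite{C82} and Brouwer and Neumaier \cite{B89} answered it for $\lambda^*$.

A \emph{signed graph} $G$ carries a sign $\sigma(uv)=\pm1$ on each edge. Its adjacency matrix $A$ has these signs as its nonzero entries, and $\rho(G)$ is the largest absolute value of an eigenvalue of $A$. The sign of a cycle is the product of its edge signs. \emph{Switching} reverses the signs at a vertex and preserves the spectrum. Up to switching, $\sigma$ is determined by the signs of the cycles \cite{Z82}, and hence by those of the induced cycles.

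McKee and Smyth \cite{MS07} showed that the maximal connected signed graphs with $\rho\le2$ are two graphs $S_{14},S_{16}$ and a family $T_{2k}$. The problem for $\lambda^*$ was posed in \cite{B18} and solved by Wang, Dong, Hou and Li \cite{W23}. Part of their work was later applied to mixed graphs \cite{YD25}. Their proof uses the classifications above, tables of small spectra and many runs of a vertex-adding search. It also examines the characteristic polynomials of nineteen auxiliary families.

We replace all of this by three observations.
\begin{itemize}
\item Every vertex outside a positive or odd induced cycle is orthogonal to the extremal eigenvector of that cycle. This controls the neighbourhood of every cycle.
\item The two sides of a negative hexagon interact only through a quadratic form in two variables.
\item If there is no long induced cycle, the graph is a path with at most two end pieces, in which some vertices are doubled. One number $\nu$ for each end piece decides which lengths can occur.
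\end{itemize}

The division into cases by cycle length follows \cite{W23}. Lemma~\ref{tight} extends a parity lemma for triangles in \cite{MS07}, and our twins play the role of the conjugate vertices there. The recursion along a path goes back to Hoffman \cite{H72}. The number $\nu$ is a normalization of the ratio of the two coordinates that Lan, Lu and Shi \cite{L12} attach to a rooted graph.

Section 2 states the theorem and compares it with \cite{W23}. Section 3 contains the tools, and Section 4 the proof. Appendix A records some inclusions between small graphs.

\section{Main results}

Put $\tau=(1+\sqrt5)/2$, $\lambda=\lambda^*$ and $t=\lambda^2=\tau^3=4.23607\ldots$. Call $G$ \emph{admissible} if $\rho(G)\le\lambda$. We write $H\subset G$ if $H$ is isomorphic, after switching, to an induced subgraph of $G$. A \emph{square} is an induced $4$-cycle. Two vertices are \emph{twins} if they have the same neighbours, regardless of signs. To \emph{attach} $P_m$ at $v$ is to join $v$ to an end of a new path with $m$ vertices.

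For $k\ge3$, the graph $T_{2k}$ has vertices $v_i,v_i'$ $(i\in\mathbb Z_k)$. The vertex $v_i$ is joined positively, and $v_i'$ negatively, to both $v_{i+1}$ and $v_{i+1}'$. It satisfies $A^2=4I$.

\begin{definition}
Let $C=v_0\dots v_{k-1}$ be an induced cycle. A vertex outside $C$ is a \emph{pendant} $p_i$ if $v_i$ is its only neighbour on $C$. It is a \emph{shunt} $w_i$ if its neighbours on $C$ are $v_{i\pm1}$ and the cycle $v_{i-1}v_iv_{i+1}w_i$ is negative.

We write $C_k(\dots)$ for a negative $k$-cycle together with the listed pendants and shunts. Here $p_i$ is also joined to $p_{i\pm1}$ and $w_{i\pm2}$, when present, so as to form negative squares. Define:
\begin{itemize}
\item $O_1=C_8(p_0,p_4)$ with leaves attached at $p_0$ and $p_4$;
\item $O_2=C_8(p_0,p_1,p_4,p_5)$;
\item $O_3=C_8(p_0,p_1,p_4)$ with a leaf attached at $p_0$;
\item $D_1=C_{10}(p_0,p_1)$ and $D_2=C_{10}(p_0,p_4,w_2)$.
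\end{itemize}
\end{definition}

\begin{definition}\label{wings}
Form a negative hexagon on $x_1,x_2,x_3,y_1,y_2,y_3$ by setting $\sigma(x_iy_j)=N_{ij}$, where
\[
N=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
\]
A \emph{left wing} is either the path $\pi_m=P_m$ attached at $y_1$, with first vertex $p_1$, or a set of new vertices chosen from the following:
\begin{itemize}
\item $p_i$, $w_i$ and $c$, whose vectors of signs towards $(y_1,y_2,y_3)$ are $e_i$, $\one-e_i$ and $\one$;
\item $z$, joined positively to each $p_i$ in the wing, and negatively to $c$ if $c$ is present;
\item $z_1$, joined only to $p_1$.
\end{itemize}
\emph{Right wings} are attached to the $x_i$ in the same way, and we prime their vertices when necessary. The graph $(\Lambda\mid\Lambda')$ consists of the hexagon and the two wings. In it, a left vertex with vector $b$ and a right vertex with vector $b'$ are joined with sign $-b'^{T}Nb$, where $0$ means no edge. Define
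\[
\begin{array}{ll}
S_{16}=(p_1p_2p_3cz\mid p_1p_2p_3cz),& S_{14}=(p_1p_2p_3cz\mid w_1w_2w_3),\\
X_1=(\pi_5\mid p_2),& X_2=(\pi_4\mid p_1p_2),\\
X_3=(\pi_3\mid p_1p_2z_1),& X_4=(p_1p_2p_3z_1\mid p_1cz),\\
X_5=(p_1p_2p_3z_1\mid w_1),& X_6=(p_1p_2z_1\mid p_2c),\\
X_7=(p_1p_2z_1\mid p_1p_2z_1).
\end{array}
\]
Finally, $X_8$ consists of two positive copies of $P_5$, joined by rungs of alternating signs at positions $1,3,4,5$. The graph $X_9$ is formed in the same way from $P_6$ and positions $1,3,4,6$.
\end{definition}

The graph $S_{16}$ is the $4$-cube with all squares negative. The hexagon together with $c,c'$ is one of its facets, and the other eight vertices form the opposite facet.

\begin{definition}
In the following graphs all squares are negative.
\begin{itemize}
\item $T[a,b,c]$ is a vertex with $P_a,P_b,P_c$ attached.
\item $C_4[a,b,c,d]$ is a square with $P_a,P_b,P_c,P_d$ attached at its corners, in cyclic order.
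\item $L_n[a,b;c,d]$ is the \emph{ladder} $L_n=P_n\square K_2$, with $P_a,P_b$ attached at the ends of one rail and $P_c,P_d$ at the corresponding ends of the other.
\item The \emph{fan} $F_m$ $(m=2,3)$ has a centre $w$ with neighbours $y_1,\dots,y_4$, and vertices $q_1,\dots,q_m$, where $q_i$ is joined to $y_i$ and $y_{i+1}$. In $F_m[a_1,\dots,a_m]$ the path $P_{a_i}$ is attached at $q_i$.
\end{itemize}
A \emph{head} is one of the rooted graphs below, where $*$ marks the root. The integer $\delta$ is determined by $\tau^{\delta}<\nu<\tau^{\delta+1}$.
\[
\begin{array}{l|l|l}
\text{head}&\nu&\delta\\\hline
Y_a=T[*,1,a],\ a\ge2&\tau^{a+1}-2&a\ \ (1\text{ if }a=2)\\
Z_n=C_4[*,1,n,0],\ n\ge0&\tau^{n+1}+2\tau-2&n+1\ \ (2\text{ if }n=0)\\
L_3[*,0;0,0],\ F_2[*,0]&\tau^4-2&3\\
L_3[*,0;0,1]&7\tau+2&5\\
C_4[*,2,0,0],\ F_3[*,0,0]&\tau^6-2&5
\end{array}
\]
For heads $H,H'$, the \emph{join} $\JJ(H,H',d)$ is obtained by connecting the two roots by a path with $d$ edges. Every inner vertex at distance more than $\delta(H)$ from the first root and more than $\delta(H')$ from the second is then doubled, with signs as in $T_{2k}$.
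\end{definition}

\begin{theorem}\label{main}
A connected signed graph $G$ satisfies $\rho(G)\le\sqrt{2+\sqrt5}$ if and only if, up to switching, it is an induced subgraph of one of the following:
\begin{enumerate}
\item[(i)] $S_{14}$, $S_{16}$, $T_{2k}$;
\item[(ii)] $C_4[2,2,2,2]$, $C_4[5,3,0,0]$, $L_3[6,0;0,2]$, $L_3[3,0;0,3]$, $L_3[1,1;1,0]$, $L_4[2,0;0,2]$, $F_3[4,0,1]$, $X_1,\dots,X_9$, $O_1,O_2,O_3$, $D_1,D_2$;
\item[(iii)] $C_{2n}(p_0,p_n)$ and $C_{2n}(p_0,w_0)$ for $n\ge4$, and $(\pi_a\mid\pi_b)$, $C_4[a,1,b,1]$, $(\pi_a\mid w_1)$, $(\pi_a\mid p_1cz)$ for $a,b\ge1$;
\item[(iv)] $\JJ(H,H',d)$ for heads $H,H'$ and $d\ge\delta(H)+\delta(H')+2$;
\item[(v)] $\JJ(H,H',d)$ for heads $H,H'$ and $d=\delta(H)+\delta(H')+1$, provided that $\nu(H)\nu(H')<\tau^d$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is Theorem 2.4 of \cite{W23}, with the corrections below. Our comparison is with the text of the arXiv version. We did not have its drawings or the journal version, so all graphs were derived afresh and the names were matched from the text. The proof does not depend on this matching.

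The families in (iii) are their $\dot{\mathcal C}_k^{1,k/2+1}$, $\dot G_0^k$, $\dot U_6^{n_1,n_2}$, $\dot{\mathcal C}_4[n_1,1,n_3,1]$, $\dot S_1^n$ and $\dot S_2^n$. Their end pieces are our heads, extended at the root by $\delta-1$ vertices. Thus $Y_2$, $Y_a$, $Z_0$, $Z_n$ correspond to $P_4$, $T_{a,1,a-1}$, $\dot Q'_{1,0}$, $\dot Q'_{n,n}$. The heads $F_2[*,0]$, $L_3[*,0;0,1]$, $F_3[*,0,0]$, $C_4[*,2,0,0]$ correspond to $\dot G_2^9$, $\dot G_3^{11}$, $\dot G_4^{12}$, $\dot G_5^{10}$. Their $\dot H_6,\dot H_7,\dot H_8$ appear here in (v). We find three differences.
\begin{enumerate}
\item[(1)] The graph $\JJ(Z_n,Z_1,n+4)$ is admissible for $n\ge5$, but is missing from their part (v). The expression in line (6) of their Table 3, stated to be negative, is positive for these $n$.
\item[(2)] The graph $\JJ(Z_0,Y_a,a+3)$, listed there for all $a\ge3$, is admissible only for $a\le5$.
\item[(3)] We obtain two more sporadic graphs. One is $C_4[5,3,0,0]$, which occurs in their Lemma 3.7 but is not named in their theorem. Also, we find nine maximal graphs $X_i$, where their text appears to allow for eight ($\dot G_6^1,\dots,\dot G_6^7$ and $\dot G_8^3$).
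\end{enumerate}
\end{remark}

\section{Preliminaries}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $G$ is admissible if and only if $\lambda I-A$ and $\lambda I+A$ are positive definite. For bipartite $G$ the first condition suffices. Induced subgraphs of admissible graphs are admissible.
\item[(b)] In an admissible graph all degrees are at most $4$. If $v$ has degree $4$, then $(A^2)_{uv}=0$ for all $u\ne v$. In particular, $u$ and $v$ have an even number of common neighbours.
\item[(c)] Let $G$ be bipartite, and suppose that $v$ has degree $4$ and $(A^2)_{uv}=0$ for all $u\neq v$. Then $G$ is admissible if and only if $G-v$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t$ were an eigenvalue of $A^2$, so would be its conjugate $2-\sqrt5<0$. This gives (a). The diagonal of $tI-A^2$ bounds the degrees. For a non-isolated vertex $u$, a $2\times2$ minor gives $(A^2)_{uv}^2<(t-4)(t-1)<1$. In (c), the row of $v$ in the biadjacency matrix is orthogonal to the other rows, so it only contributes the singular value $2$.
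\end{proof}

A cycle that is positive or odd has an eigenvector with entries $\pm1$ for the eigenvalue $2$ or $-2$.

\begin{lemma}\label{tight}
Let $C$ be a positive or odd induced cycle in an admissible graph, and let $\xi$ be this eigenvector. Then $\sum_{v\in C}\sigma(uv)\xi_v=0$ for every $u\notin C$. In particular, $u$ has an even number of neighbours on $C$. So an induced cycle with a pendant is even and negative.
\end{lemma}

\begin{proof}
After switching, and negating $A$ if necessary, all edges of $C$ are positive and $\xi=\one$. Let $b_i=\sigma(uv_i)$, let $S$ be the cyclic shift, and put $\theta=\sqrt\tau$. Then $\lambda=\theta+\theta^{-1}=(\theta-\theta^{-1})^{-1}$ and
\[
\lambda I-A_C=\theta(I-S/\theta)(I-S^T/\theta).
\]
Put $g=(I-S/\theta)^{-1}b$, so that $g_i=g_{i-1}/\theta+b_i$. Admissibility gives $b^T(\lambda I-A_C)^{-1}b<\lambda$, which reads $(1-\theta^{-2})|g|^2<1$.

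The increasing function $\Phi(y)=\lfloor y\rfloor+(y-\lfloor y\rfloor)^2$ satisfies $\Phi(y+1)=\Phi(y)+1$. It also satisfies $\Phi(y)-\Phi(y/\theta)\le(1-\theta^{-2})y^2$. For $y\le0$ this holds by monotonicity, and for $y>0$ because $\Phi'(y)\le2y$ there. Hence
\[
\sum_i b_i=\sum_i\bigl(\Phi(g_i)-\Phi(g_{i-1}/\theta)\bigr)\le(1-\theta^{-2})|g|^2<1 .
\]
The same holds for $-b$, so $\sum b_i=0$.
\end{proof}

\begin{corollary}\label{twins}
In an admissible bipartite graph, opposite vertices of a positive square are twins. So are any two vertices with three common neighbours.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{tight}. In the second case, two of the three common neighbours complete a positive square.
\end{proof}

Let $G$ be bipartite, and let $K$ be an admissible induced subgraph. Put
\[
\Gamma_K=(\lambda I-A_K)^{-1}=(\lambda I+A_K)(tI-A_K^2)^{-1}.
\]
For $u\notin K$, let $b_u$ be its vector of signs towards $K$. Taking a Schur complement, $G$ is admissible if and only if
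\begin{equation}\label{schur}
\Sigma=I-\lambda^{-1}\bigl(\sigma(uu')+b_u^T\Gamma_Kb_{u'}\bigr)_{u,u'\notin K}\quad\text{is positive definite}.
\end{equation}

A \emph{branch} is a connected admissible bipartite graph $B$ with a root $r$. It is attached at a vertex $v$ by the edge $vr$. Its \emph{load} is $h(B)=\lambda(\Gamma_B)_{rr}$. Deleting vertices other than $r$ does not increase the load. Eliminating $B$ from $\lambda I-A$ lowers the diagonal entry at $v$ by $h(B)/\lambda$. So $K$, with branches of total load $s_v$ at its vertices $v$, is admissible if and only if
\begin{equation}\label{loads}
\diag(1/s_v)-\lambda^{-1}\Gamma_K\quad\text{is positive definite on the loaded vertices}.
\end{equation}
In particular, the root of $B$ can carry exactly the loads below $\capa(B)=t/h(B)$. A single vertex carrying a total load $s<t$ is itself a branch, of load $t/(t-s)$. With $h=h(B)$, put
\[
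\nu(B)=\frac{\tau(h-\tau)}{\tau^2-h}=\frac1{\capa(B)-\tau}-1 .
\]
Lemmas~\ref{nu} and \ref{cores} show that this agrees with the table of heads. We also use $Y_1=T[*,1,1]$, although it is not a head.

\begin{lemma}\label{nu}
\begin{enumerate}
\item[(a)] The path $P_m$, rooted at an end, has load $h_m=\tau-1/(\tau^{m+1}-1)$. Every other branch has load greater than $\tau$, and is called \emph{heavy}.
\item[(b)] $\nu(Y_a)=\tau^{a+1}-2$ for $a\ge1$.
\item[(c)] Let $B,B'$ have loads in $(\tau,\tau^2)$. Connecting their roots by a path with $d\ge1$ edges gives an admissible graph if and only if $\nu(B)\nu(B')<\tau^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $h\mapsto t/(t-h)$ fixes $\tau$ and $\tau^2$, and divides $\nu$ by $\tau$. Starting from $h_0=0$, it gives $h_m$. Substituting $h=t/(t-1-h_a)$ gives (b).

Any branch other than a path contains $Y_1$, possibly extended by a path at the root. This subgraph has $\nu>0$, and hence load greater than $\tau$. Finally, $h(B)h(B')<t$ is equivalent to $\nu(B)\nu(B')<\tau$, which gives (c).
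\end{proof}

We need the functions $u(s)=s/(\sqrt5-s)$ and $f(s)=1/s-\sqrt5/4$. Write $u_m=u(h_m)$ and $f_m=f(h_m)$.
{\small
\[
\begin{array}{c|cccccccc}
m&1&2&3&4&5&6&7&\infty\\\hline
h_m&1&1.3090&1.4472&1.5189&1.5590&1.5824&1.5963&\tau\\
u_m&0.8090&1.4120&1.8346&2.1180&2.3027&2.4206&2.4950&\tau^2\\
f_m&0.44098&0.20492&0.13197&0.09934&0.08241&0.07295&0.06744&0.05902
\end{array}
\]}

\begin{lemma}\label{cores}
Let $G$ consist of a vertex with three branches, or of a negative square, a ladder or a fan with at most one branch at each corner or vertex $q_i$. If $G$ is admissible, then up to symmetry it arises from one of the following patterns by shortening or deleting paths. Here $a,b$ are arbitrary, and $*$ stands for any branch or none.
\[
\begin{array}{l|l}
T&[*,1,a],\ [a,2,2],\ [3,3,2]\\
C_4&[*,0,*,0],\ [*,1,a,0],\ [*,2,0,0],\ [a,1,b,1],\\
&[5,3,0,0],\ [4,2,1,0],\ [2,3,1,0],\ [2,2,2,2]\\
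L_3&[*,0;0,1],\ [6,0;0,2],\ [3,0;0,3],\ [2,1;0,0],\ [2,0;1,0],\ [1,1;1,0]\\
L_4&[2,0;0,2],\ [1,1;0,0]\\
L_5&[0,0;0,0]\\
F_2&[*,0],\ [2,1]\\
F_3&[*,0,0],\ [4,0,1],\ [2,0,2],\ [0,2,0]
\end{array}
\]
The patterns without $*$ are admissible. The heads are admissible and have the stated values of $\nu$.
\end{lemma}

\begin{proof}
\emph{A vertex.} The three loads must sum to less than $t$. We have $t=1+2\tau=2h_2+\tau$. So if one branch is heavy, the other two are a leaf and a path. For three paths, use also $h_2+2h_3<t<h_2+h_3+h_4$ and $t<3h_3$.

\emph{A square.} Here $A^2=2I$. Put $U_i=u(s_i)$, which is $0$ at an unloaded corner. Condition \eqref{loads} says that all $s_i<\sqrt5$ and that both roots of
\[
x^2-(U_1+U_3)(U_2+U_4)x+4U_1U_2U_3U_4
\]
are less than $t$. Deleting the fourth branch gives
\begin{equation}\label{three}
U_2(U_1+U_3)<t,
\end{equation}
which is also sufficient when $s_4=0$.

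Suppose first that no two adjacent loads are both at least $h_2$. We may assume that $s_4\le s_2\le1$. If $s_2=0$, the pattern is $[*,0,*,0]$. If $s_2=s_4=1$, the roots are $\tau U_1$ and $\tau U_3$, so the condition says that both other branches are paths. If $s_2=1$ and $s_4=0$, then \eqref{three} reads $U_1+U_3<2\tau^2$, so one of those branches is a path.

Now let $s_1,s_2\ge h_2$. If $s_3=s_4=0$, we obtain $[*,2,0,0]$ or $[5,3,0,0]$, since $u_3u_5<t<\min(u_3u_6,u_4^2)$. If $s_3>0$, then \eqref{three} and the table show that the first three branches are paths, of orders at most $(4,2,1)$, $(2,3,1)$ or $(2,2,2)$. If also $s_4>0$, the same holds for corners $2,1,4$. This leaves $[2,2,2,2]$ and $[3,2,1,1]$. The first has the double root $2u_2^2<t$. For the second, the polynomial takes the value $-0.146$ at $t$.

For the heads, note that
\[
\frac1{s-\tau}=\frac{\tau(1+u(s))}{u(s)-\tau^2}.
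\]
By \eqref{three}, $u(\capa)=2\tau^2-u_n$ for $Z_n$, and $u(\capa)=t/u_2=3$ for $C_4[*,2,0,0]$. So $\nu+1$ equals $(\tau^{n+1}-1)+2\tau$ and $\tau^6-1$, respectively.

\emph{A ladder.} Take positive rails and rungs of alternating signs. On each rail $A^2$ acts as $I+A_{P_n}^2$, so $\Gamma$ comes from inverting a matrix of order at most $3$ when $n\le5$. The entries of $\lambda^{-1}\Gamma$ at the corners are as follows.
\[
\begin{array}{c|cccc}
&\text{same corner}&\text{same rail}&\text{same rung}&\text{diagonally opposite}\\\hline
L_3&\sqrt5/4&1/4&\sqrt5/(4\lambda)&1/(4\lambda)\\
L_4&0.7007&\pm0.2754&\pm0.3405&0
\end{array}
\]
For $L_5$ we have $\rho=2$, and the entry at a corner is $1.033>1$. So $L_5$ carries no branch, and no longer ladder is admissible.

For $L_4$, the diagonal entry in \eqref{loads} is $0.2993$ for a leaf, $0.0632$ for $P_2$, and negative for any other branch. The $2\times2$ minors give the two patterns.

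For $L_3$, two loaded corners require $f(s)f(s')$ to exceed $0.0625$ on a rail, $0.07377$ on a rung, and $0.014754$ on a diagonal. With the table, this gives the first five patterns. If three corners are loaded, each therefore carries $P_1$ or $P_2$. The determinant is then
\[
ff'f''-0.0625f-0.07377f'-0.014754f''-0.016496,
\]
where $f,f',f''\in\{f_1,f_2\}$. It equals $0.0027$ for three leaves. Otherwise it is at most $f_1^2f_2-0.151f_2-0.016<0$. Four leaves give negative row sums.

The two ladder heads have $1/\capa=\sqrt5/4$ and $1/\capa=\sqrt5/4+1/(16tf_1)$. These give $\nu=\tau^4-2$ and $\nu=7\tau+2$.

\emph{A fan.} By Lemma~\ref{basic}(c) we may delete the centre, which leaves the path $y_1q_1y_2\dots y_{m+1}$ with its branches. So $F_2[*,0]$ and $F_3[*,0,0]$ have the same capacities as $Y_3$ and $Y_5$.

In $F_3$, loads at both $q_1$ and $q_2$ are impossible, because $\nu(Y_1)\nu(Y_3)=3>\tau^2$. If only $q_2$ is loaded, we obtain $T[3,3,2]$ or a subgraph of it. Finally, suppose that both $q_1$ and $q_m$ are loaded. By the case of a vertex, their branches are paths $P_a,P_b$. The condition is then $(\tau^{a+1}-2)(\tau^{b+1}-2)<\tau^{2m-2}$, which gives the remaining patterns.
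\end{proof}

\section{Signed graphs with spectral radius at most $\sqrt{2+\sqrt5}$}

Throughout this section $G$ is connected and admissible. We call a graph \emph{listed} if it is an induced subgraph, up to switching, of a graph in Theorem~\ref{main}. The admissibility of the graphs in the theorem is checked as they arise.

\subsection{Odd cycles, and the neighbours of a long cycle}

\begin{lemma}\label{shunts}
Let $C$ be an induced $k$-cycle that is odd, or is negative with $k\ge6$. No vertex at distance two from $C$ is adjacent to a shunt. If every neighbour of $C$ is a shunt, then $G\subset T_{2k}$.
\end{lemma}

\begin{proof}
For a shunt $w$ at $v_i$, the induced cycle $C_w=C-v_i+w$ is positive or odd. Lemma~\ref{tight} for $C_w$ gives the first claim.

Apply the same lemma to another shunt $w'$, at $v_j$. If $j=i$, the sum in the lemma is $\pm2+\sigma(ww')\xi_w\ne0$, which is impossible. If $j=i\pm1$, then $w'$ is adjacent to $w$, with a forced sign. Otherwise it is not adjacent to $w$.

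So $G$ is determined by the sign of $C$ and the positions of the shunts. The graph $T_{2k}$ contains a $k$-cycle of each sign with a shunt at every position.
\end{proof}

If $G$ is not bipartite, take a shortest odd cycle. By Lemma~\ref{tight}, each of its neighbours has a positive even number of neighbours on it. By minimality these are two vertices $v_{i\pm1}$, and the lemma then shows that the neighbour is a shunt. Thus $G\subset T_{2k}$.

From now on $G$ is bipartite. A \emph{hole} is an induced cycle of length at least $6$.

\begin{lemma}\label{holes}
\begin{enumerate}
\item[(a)] Let $C$ be a shortest negative hole. Every neighbour of $C$ is a pendant or a shunt, except that a hexagon may have neighbours that form three negative squares with it.
\item[(b)] If $G$ has holes and all of them are positive, then $G\subset T_{2k}$ or $G\subset S_{16}$.
\end{enumerate}
\end{lemma}

\begin{proof}
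Let $w$ have $d\ge2$ neighbours on a hole $C$. They cut $C$ into $d$ arcs, and each arc forms an induced cycle with $w$. The signs of these cycles multiply to the sign of $C$. If the complement of an arc has length at least $4$, then its cycle has a pendant on $C$, and so is negative.

(a) If $d=2$, one of the two cycles is positive. Its complementary arc therefore has length $2$, and $w$ is a shunt. If $d\ge3$, all the cycles are negative, so $d=3$. They are shorter than $C$, so they are squares.

(b) If $G=C$, we are done. Otherwise let $w$ be a neighbour of $C$. By Lemma~\ref{tight}, $d$ is $2$ or $4$. In either case all the cycles are negative, and hence are squares. This forces $d=4$ and $|C|=8$, and $w$ has no other neighbour.

Two such vertices on the same side would contradict Lemma~\ref{basic}(b). Suppose that $w,w'$ lie on opposite sides, with $w$ adjacent to $v_0$. The hexagons $wv_0v_1w'v_3v_4$ and $wv_0v_1w'v_5v_4$ then have opposite signs, which is excluded. So $G$ is the grid $P_3\square P_3$ with negative squares, and this lies in $S_{16}$.
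\end{proof}

\subsection{The shortest negative hole has length at least 8}

\begin{lemma}\label{long}
If a shortest negative hole $C$ has length $2n\ge8$, then $G$ is listed.
\end{lemma}

\begin{proof}
By Lemmas~\ref{shunts} and \ref{holes} we may assume that $C$ has a pendant. Put $\omega=\frac12\log\tau$, so that $\lambda=2\cosh\omega=1/(2\sinh\omega)$. If two vertices of $C$ are joined by a positive arc of length $j\le n$, their entry in $\Gamma_C$ is
\[
\lambda\sinh((n-j)\omega)/\cosh n\omega .
\]
Indeed, this expression satisfies the three-term recurrence and the condition at $j=0$. Apply \eqref{schur} with $K=C$, and put $M=\cosh(n\omega)\Sigma$. A pendant has diagonal entry $e^{-n\omega}$ in $M$. This equals $0.3820$, $0.3003$, $0.2361$ for $n=4,5,6$.

\emph{Two pendants.} Let their feet on $C$ be at distance $j$. If the pendants are not adjacent, their entry in $M$ is $\pm\sinh((n-j)\omega)$. Now $\sinh\omega=0.2429$ and $\sinh2\omega=0.5$. So either $j=n$, or $j=n-1$ and $n\le5$.

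If they are adjacent, then $j=1$. Otherwise they would form two induced cycles with $C$, both with pendants, whose signs multiply to $-1$. The square they form is negative, and $n\le5$ because $C_4[4,4,0,0]$ is not admissible. Their entry has absolute value $|\sinh((n-1)\omega)-\lambda^{-1}\cosh n\omega|$. This is $0.0573$ for $n=4$ and $0.2361$ for $n=5$.

\emph{Vertices at distance two.} A load $s$ at a pendant lowers its diagonal entry by $s\cosh(n\omega)/t$. A leaf makes this entry negative for $n\ge5$. For $n=4$ it lowers the entry by $0.3541$, leaving $0.0279$. Then no load $s\ge h_2$ is possible. Also no vertex is adjacent to both $p_0$ and $p_4$, since $2\cdot0.3541>0.3820$. Thus vertices at distance two from $C$ occur only for $n=4$. They are leaves, with at most one at each pendant.

\emph{Case 1: there is no shunt.} For $n\ge6$ we obtain $G\subset C_{2n}(p_0,p_n)$, for which $M$ is diagonal.

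For $n=5$, two pendants give $D_1$, $C_{10}(p_0,p_4)$ or $C_{10}(p_0,p_5)$, and these are admissible. Three pendants would be $p_0,p_4,p_5$ up to symmetry. They fail because $0.2429^2+0.2361^2>0.3003^2$.

For $n=4$, the pendants lie among $p_0,p_1,p_4,p_5$ up to symmetry. Without leaves, $G\subset O_2$, for which $M$ is diagonally dominant. Suppose that $p_0$ carries a leaf. Then $p_5$ is absent, since $0.0279\cdot0.3820<0.2429^2$. If $p_1$ is present, then for the same reason $p_4$ has no leaf. Nor has $p_1$, since $0.0279<0.0573$. So $G\subset O_1$ or $G\subset O_3$. Both are admissible, the second because
\[
0.0279>\frac{0.0573^2}{0.3820-0.2429^2/0.3820}.
\]

\emph{Case 2: there is a shunt.} Consider a pendant $p_0$ and a shunt $w_i$ with $0<i\le n$. Lemma~\ref{tight} for $C_{w_i}$ shows that they are adjacent. The induced cycle $p_0v_0\dots v_{i-1}w_i$ has the pendant $v_i$, so it is negative. It is shorter than $C$, so $i=2$. The same lemma shows that $p_0$ is not adjacent to a shunt $w_0$. The shunts $w_2$ and $w_{-2}$ cannot both occur, as $p_0w_2v_3\dots v_{-3}w_{-2}$ would be a shorter hole with the pendant $v_0$.

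Suppose that no shunt is at distance $2$ from a pendant. Then $G$ is $C_{2n}(p_0,w_0)$, possibly with a leaf at $p_0$ when $n=4$. Since $\Sigma_{p_0w_0}=0$, these graphs are admissible. For the one with a leaf, see Appendix A.

Otherwise $p_0$ and $w_2$ are present. There is then a ladder with rails $v_0v_1v_2$ and $p_0w_2v_3$. The rest of $C$ supplies paths at its diagonally opposite corners $v_0$ and $v_3$. Since $L_3[4,0;0,3]$ is not admissible, $n\le5$. Since $L_3[2,0;1,1]$ is not admissible, $p_0$ carries no leaf, and by symmetry neither does $p_4$.

The restrictions above leave room for at most one more neighbour of $C$, namely $p_4$ or $w_0$. The second choice becomes the first when $C$ is replaced by $v_0p_0w_2v_3\dots v_{-1}$. So $G\subset C_{2n}(p_0,p_4,w_2)$. For $n=4$ this lies in $S_{16}$ by Appendix A. For $n=5$ it is $D_2$, which is admissible by Lemma~\ref{basic}(c) applied to $w_2$.
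\end{proof}

\subsection{$G$ contains a negative hexagon}

\begin{lemma}\label{hex}
If $G$ contains an induced negative hexagon $C$, then $G$ is listed.
\end{lemma}

\begin{proof}
Label $C$ as in Definition~\ref{wings}. Permuting the indices, or exchanging left and right, changes $N$ only by a sign. Put $\mu=1-\tau/2=1/(2\tau^2)$, and let $J$ be the all-ones matrix. On each side $A_C^2=3I-J$. Hence
\[
R=(tI-A_C^2)^{-1}=\tfrac\tau2I-\mu J\ \text{ on each side},\qquad A_CR=\tfrac\tau2A_C .
\]
We apply \eqref{schur} with $K=C$.

\emph{Step 1: the neighbours of $C$.} By Lemma~\ref{holes}, after switching they are of the types $p_i,w_i,c$. Their diagonal entries in $\Sigma$ are at most $2\mu<1/2$, so no vector occurs twice on one side. By Lemma~\ref{tight} for $C_{w_i}$, a shunt does not occur on the same side as a $p_j$ or $c$.

On the shunts of one side, $\Sigma/\mu$ equals $I-J/t$. On $k$ pendants with coordinates $\xi$, and $c$ with coordinate $\eta$, it is the form
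\begin{equation}\label{form}
|\xi|^2+\Bigl(\sum\xi_i-2\eta/\tau\Bigr)^2 .
\end{equation}
If $c$ is absent, set $\eta=0$.

For a left neighbour $u$ and a right neighbour $u'$, put $\kappa=b_{u'}^TNb_u\in\{0,\pm1\}$. Their $2\times2$ minor gives
\[
\bigl(\sigma(uu')+\tfrac\tau2\kappa\bigr)^2<4\mu^2t=1/\tau<\tau^2/4 .
\]
This forces $\sigma(uu')=-\kappa$, as in Definition~\ref{wings}. Then $\Sigma_{uu'}=\mu\kappa/\lambda$.

\emph{Step 2: the remaining vertices.} Let $z$ be at distance two from $C$, with vector $\beta$ towards the left neighbours. These neighbours are not shunts, by Lemma~\ref{shunts}. Let $\gamma$ be the value at $\beta$ of the inverse of the form \eqref{form}. Admissibility requires $\gamma<\mu t=\tau/2$.
\begin{itemize}
\item Without $c$, we have $\gamma=|\beta|^2-(\sum\beta_i)^2/(k+1)$. So $\pm\beta$ is $e_i$ or $\one$, and $\gamma=k/(k+1)$.
\item With $c$, we have $\gamma=\sum_i(\beta_i+\frac\tau2\beta_c)^2+\frac{\tau^2}4\beta_c^2$. So $\pm\beta=(1,\dots,1,-1)$, and $\gamma=\tau^2/4+k\mu^2$.
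\end{itemize}
For two such vectors, the mixed term has absolute value at least $1/(k+1)$ in the first case, and $\gamma$ in the second. This exceeds $\tau/2-\gamma$, so $z$ is unique.

A further neighbour of $z$ requires $\gamma<\frac\tau2(1-1/t)=1/\tau$. This happens only when the left neighbours consist of a single $p_i$. As $R_{y_iy_i}=1/\tau$, the branch at $y_i$ that remains after deleting the right neighbours is then a path. The same statements hold on the right.

Suppose that one component of the vertices at distance at least two from $C$ meets both sides. It is then a path $P$ of even order, running from the only left neighbour $p_i$ to the only right neighbour $p_j'$. If $i=j$, it forms two induced cycles of opposite signs with $C$, both with pendants, which is impossible. So $p_i$ and $p'_j$ are adjacent, and the cycle they form with $P$ is negative. If $|P|\ge6$, then $G$ contains two wings $\pi_3$ with different indices, which Step 3 excludes. Otherwise $G$ is $X_8$ or $X_9$.

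For these two graphs, $A$ is similar to the direct sum of $A_P+D$ and $A_P-D$. Here $A_P$ belongs to a rail, and $D$ is the diagonal matrix of rung signs. The successive pivots of $\lambda I-A_P\mp D$ are
\[
\begin{array}{ll}
X_8:&1.058,\ 1.113,\ 2.160,\ 0.595,\ 1.378\quad\text{and}\quad3.058,\ 1.731,\ 0.481,\ 0.977,\ 0.035;\\
X_9:&1.058,\ 1.113,\ 2.160,\ 0.595,\ 0.378,\ 0.412 .
\end{array}
\]
The second matrix for $X_9$ is the first in reverse order. So both graphs are admissible.

In all other cases $G=(\Lambda\mid\Lambda')$. Call a wing \emph{regular} if it is contained in $p_1p_2p_3cz$ or in $w_1w_2w_3$. Up to the indices of each wing, the only other possibilities are $\pi_m$ with $m\ge3$, $p_1p_2z_1$ and $p_1p_2p_3z_1$. Each of these wings is admissible when the other side is empty.

\emph{Step 3: pairing the wings.} Let $W$ be the restriction of $\Sigma/\mu$ to a wing. Let $E$ be the matrix with row $e_i^T$ for $p_i$, row $-e_i^T$ for $w_i$, and zero rows otherwise. Put $Q=E^TW^{-1}E$. By Step 1 and $N\one=0$, the block of $\Sigma/\mu$ between the wings is $E'NE^T/\lambda$. Hence
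\[
(\Lambda\mid\Lambda')\text{ is admissible}\iff\text{all eigenvalues of }Q'NQN^T\text{ are less than }t .
\]
On the $k$ indices that occur in a wing, $Q$ is as follows.
\begin{itemize}
\item For pendants alone it is $I-J/(k+1)$. For pendants and $c$ it is $I$.
\item Adding $z$ or $z_1$ adds $gg^T/(\tau/2-\gamma)$. Here $g$ is the pendant part of the image of $\beta$ under the inverse of \eqref{form}. For $z$ the result is $I+J/(t-k)$, which is also the value for $k$ shunts.
\item For $\pi_m$ it is $q_m=\frac\tau2(\tau^m-1)$. Thus $q_1,\dots,q_6$ are $0.5$, $1.309$, $2.618$, $4.736$, $8.163$, $13.71$.
\end{itemize}
Let $r_j=N^Te_j$, which is the difference of the other two unit vectors. Write $Q(r)=r^TQr$.
\[
\begin{array}{l|ccc}
\text{wing}&Q(r_1)&Q(r_2)&Q(r_3)\\\hline
\pi_m&0&q_m&q_m\\
p_1c&0&1&1\\
p_1cz,\ w_1&0&1.309&1.309\\
p_1p_2&2/3&2/3&2\\
p_1p_2c&1&1&2\\
p_1p_2z,\ p_1p_2cz,\ w_1w_2&1.447&1.447&2\\
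\text{regular, three indices}&2&2&2\\
p_1p_2z_1&1.447&3.789&9.025\\
p_1p_2p_3z_1&2&18.94&18.94
\end{array}
\]
If one wing involves only the index $j$, its matrix is $qe_je_j^T$. The condition is then $q\,Q(r_j)<t$, where $Q$ belongs to the other wing. In particular, two wings $\pi_3$ with different indices fail, as $q_3^2>t$.

\emph{Both wings regular.} For the two full regular wings, $NQN^T=3I-J$ and all eigenvalues are at most $3$. So $S_{16}$ and $S_{14}$ are admissible. The graph $G$ lies in one of them, or in $T_{12}$ by Lemma~\ref{shunts}.

\emph{$\Lambda=\pi_m$ with $m\ge3$.} The condition is $Q'(r_1)<t/q_m$. The bound is $1.618$, $0.894$, $0.519$, $0.309$ for $m=3,4,5,6$. If $Q'(r_1)=0$, then $\Lambda'$ lies in $\pi_b$, $p_1cz$ or $w_1$, and we obtain three families in (iii). Otherwise, up to exchanging the indices $2$ and $3$, the table leaves the following.
\begin{itemize}
\item $m=5$ and $\Lambda'=p_2$, which is $X_1$.
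\item $m=4$ and $\Lambda'\subset p_1p_2$, which gives $X_2$.
\item $m=3$ and $\Lambda'$ lies in $p_1p_2z_1$, $p_1p_2cz$ or $w_1w_2$. These give $X_3$, $X_4$ and $X_5$; see Appendix A.
\end{itemize}
From now on neither wing is a path with at least three vertices.

\emph{$\Lambda=p_1p_2p_3z_1$.} Since $0.5\cdot18.94>t$, only the index $1$ occurs in $\Lambda'$. We obtain the admissible graphs $X_4$ and $X_5$.

\emph{$\Lambda=p_1p_2z_1$.} Since $0.5\cdot9.025>t$, the index $3$ does not occur in $\Lambda'$. Since $1.309\cdot3.789>t$, neither does $w_2$, nor a vertex at distance two adjacent to $p_2$. The wing $p_1p_2c$ gives an eigenvalue at least $Q(r_1+r_2)/2=Q(r_3)/2>t$.

So $\Lambda'$ lies in $p_1cz$, $w_1$, $p_2c$ or $p_1p_2z_1$, and $G$ lies in $X_4$, $X_5$, $X_6$ or $X_7$. The graph $X_6$ is admissible because $3.789<t$. For $X_7$, the product of the two relevant blocks is
\[
\begin{pmatrix}3.789&-1.894\\-1.894&1.447\end{pmatrix}
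\begin{pmatrix}1.447&1.894\\1.894&3.789\end{pmatrix}\approx1.894\,I ,
\]
so it is admissible too.
\end{proof}

\subsection{$G$ has no hole}

\begin{lemma}\label{nohole}
If $G$ has no hole, then $G$ is listed.
\end{lemma}

\begin{proof}
\emph{Step 1: twins and signs.} Suppose that $G$ is complete bipartite, and let its larger side have $b\le4$ vertices. Switch so that the first row and first column of the biadjacency matrix, with $b$ columns, are positive. If $b\ge3$, the rows are distinct, by a $2\times2$ minor of $tI-A^2$. If $b=4$, they are orthogonal. In both cases they are rows of the normalized Hadamard matrix of order $4$, cut down to $b$ columns. The full matrix gives $T_8$, so $G\subset T_8$. This is also clear for $b\le2$.

Now assume that $G$ is not complete bipartite. Then every twin class has at most two vertices. Indeed, the neighbours of three twins are themselves twins by Corollary~\ref{twins}. If they have a fourth neighbour, it has no other neighbours by Lemma~\ref{basic}(b). So $G$ would be complete bipartite.

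A square is positive exactly when both of its opposite pairs are twins. One direction is Corollary~\ref{twins}. For the other, one of the pairs has a third common neighbour. Two of its three common neighbours complete a positive square and so are twins, and these must be the other pair. All induced cycles are squares, so the underlying graph determines the admissible signing. It therefore suffices to identify the underlying graph.

\emph{Step 2: removing twins.} Keep one vertex from each twin class. This gives a connected induced subgraph $\bar G$ without twins, all of whose squares are negative. Let $y$ be a vertex of $\bar G$ with a twin $y'$ in $G$; we call $y$ \emph{doubled}.
\begin{itemize}
\item Among any three neighbours of $y$, two complete a positive square with $y,y'$, and so are twins. Thus $y$ has degree at most $2$ in $\bar G$.
\item The vertex $y$ lies on no cycle of $\bar G$. Otherwise it lies on a square, and its two neighbours there have three common neighbours in $G$.
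\item No neighbour $v$ of $y$ has degree at least $3$ in $\bar G$. Otherwise $v$ has neighbours $y,y',p,q$, where $p,q$ are not twins. A vertex adjacent to only one of $p,q$ then contradicts Lemma~\ref{basic}(b).
\end{itemize}

\emph{Step 3: the blocks of $\bar G$.} Let $w$ have degree $4$ in $\bar G$, with neighbours $y_1,\dots,y_4$. Any other vertex adjacent to some $y_i$ is adjacent to exactly two of them, since four would make it a twin of $w$. Regard it as an edge on $\{y_1,\dots,y_4\}$.

A cycle of such edges would give a hole. A repeated edge, an isolated edge or two isolated vertices would give twins. So the edges form $P_3\cup K_1$, $P_4$ or $K_{1,3}$. In the last case the centre of the star also has degree $4$. The same argument at that vertex shows that $G=\bar G=K_{1,3}\square K_2\subset S_{16}$.

In the other two cases $w$ is the centre of a fan, and only the $q_i$ have neighbours outside it. A shortest outside path between two of the $q_i$ would form a hole through $w$. So consecutive $q_i$ have just one common neighbour, and Lemma~\ref{basic}(b) bounds their degrees by $3$. Each $q_i$ therefore carries at most one branch.

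Next take a square lying in no fan, and extend it to a maximal induced ladder $L_n$, $n\ge2$. It has no vertex of degree $4$, so only its corners have outside neighbours, at most one each. Suppose that two corners are joined by an outside path, and take a shortest such path. If it has one inner vertex, we obtain twins when $n=2$ and a hole when $n\ge3$. If it has more, it forms an induced cycle with a shortest path in the ladder. This cycle is a square, which extends the ladder. So each corner carries at most one branch.

Call these fans and ladders (including squares) \emph{cores}, together with the vertices of degree $3$ that lie on no cycle. Outside the cores, $\bar G$ consists of paths. By Step 2, no vertex of a core and no root of one of its branches is doubled. So Lemma~\ref{cores} applies to every core in $G$. The patterns $T[*,1,1]$ and $C_4[*,0,*,0]$ do not occur, since they have twins.

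\emph{Step 4: assembling $G$.} If there is no core, then $\bar G$ is a path and $G\subset T_{2k}$ for large $k$. If some core has a pattern without $*$, then $G$ is listed, directly or by Appendix A.

Otherwise $G$ consists of a head $H$ and at most one branch at its root. Follow this branch in $\bar G$ until it ends or reaches another core. In the latter case, the branch of the second core that contains $H$ is heavy. So that core and its other branches form a second head $H'$. Let $d$ be the distance between the two roots.

Suppose that a vertex of the path is doubled, at distance $j\ge2$ from the root of $H$. Then $G$ contains $H$ and $Y_1$ connected by a path with $j-1$ edges. As $\nu(Y_1)=1/\tau$, Lemma~\ref{nu}(c) gives $\nu(H)<\tau^j$. That is, $j>\delta(H)$. The same holds for $H'$.

With one head, it follows that $G\subset\JJ(H,Y_2,d)$ for large $d$. With two heads and a doubled vertex, $G$ lies in a graph of (iv). With two heads and no doubled vertex, Lemma~\ref{nu}(c) gives $\nu(H)\nu(H')<\tau^d$. This forces $d>\delta(H)+\delta(H')$, so $G$ lies in a graph of (iv) or (v).
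\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Section 4.1 and Lemmas~\ref{long}, \ref{hex} and \ref{nohole} show that every connected admissible graph is listed. The graphs in (i)--(iii) were shown to be admissible along the way and in Lemma~\ref{cores}. Those in (v) are admissible by Lemma~\ref{nu}(c).

For (iv), replace the basis vectors of each doubled pair by $(v_i\pm v_i')/\sqrt2$. Then $A$ splits into blocks $\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$ and two end blocks. The end block containing $H$ consists of $H$, a path with $\delta(H)$ edges, and a final edge of weight $\sqrt2$. It has the same nonzero eigenvalues as the graph in which this final edge is replaced by two leaves. That graph is $H$ connected to $Y_1$, and it is admissible because $\nu(H)/\tau<\tau^{\delta(H)}$. The same holds for $H'$.
\end{proof}

\section*{Appendix A}

The table places the remaining small graphs from the proof inside graphs of Theorem~\ref{main}. Each line can be read from the definitions, and the signs agree by Lemma~\ref{tight}.
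\[
\begin{array}{l|l}
\text{graph}&\text{obtained as}\\\hline
T[a,2,2]&(\pi_a\mid\emptyset)-x_1\\
T[3,3,2]&O_1\text{ without }v_4,\ p_4\text{ and the leaf at }p_4\\
C_4[4,2,1,0]&X_1-x_1\\
C_4[2,3,1,0]&O_3-v_4-p_4\\
F_2[2,1]\supset L_3[2,1;0,0]&X_4-y_3-p_3-p_1'\\
F_3[0,2,0]\supset L_3[2,0;1,0]&X_5-x_1\\
F_3[2,0,2]&D_2-v_7\\
L_4[1,1;0,0]&X_6-y_3\\
C_8(p_0,w_0)\text{ with a leaf at }p_0&X_4-x_1-z'\\
(\pi_3\mid p_1p_2cz)&X_4,\text{ viewed from the hexagon }x_2y_3p_3p_1'z'c'\\
(\pi_3\mid w_1w_2)&X_5,\text{ viewed from the hexagon }x_2y_3x_1y_2p_2w_1'
\end{array}
\]
The ladder $L_5$ lies in $S_{16}$, because $P_5$ is an induced subgraph of the $3$-cube. The graph $C_8(p_0,p_4,w_2)$ is induced in $S_{16}$ by $0000$, the four unit vectors, and $1100$, $0110$, $0011$, $1011$, $1111$, $1101$.

\end{document}
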